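\documentclass{article}
\usepackage{amsmath,amsfonts,latexsym}
\renewcommand{\thesubsection}{\arabic{subsection}}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{remark}{\begin{trivlist}\item[]{\bf Remark.}}{\end{trivlist}}
\newenvironment{proof}[1][Proof]{\begin{trivlist}\item[]{\bf #1.}}{\hfill$\Box$\end{trivlist}}
\newcommand{\nz}{{\mathbb N}}
\newcommand{\E}{{\rm E}}
\newcommand{\PP}{{\cal P}}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section*{A SHORT PROOF OF THE LIMIT THEOREM FOR THE NUMBER OF ALLELIC
TYPES IN COALESCENTS WITHOUT PROPER FREQUENCIES}

\begin{abstract}
A sample of $n$ individuals whose genealogy is a $\Xi$-coalescent with
mutation contains a random number $K_n$ of types. Freund and M\"ohle proved
that, for coalescents without proper frequencies, $K_n/n$ converges weakly
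to an exponential integral of a subordinator. We deduce this theorem from
the strong law of large numbers. Each individual is labelled by the first
event on its ancestral line. Given the Poisson process driving the
coalescent, the labels are i.i.d.\ on a countable set, and they determine
$K_n$ up to an error $o(n)$. The argument yields almost sure convergence.

\vspace{2mm}
\noindent Running head: A short proof for the number of types

\vspace{2mm}
\noindent Keywords: Coalescent; Dust; Number of types; Poisson construction;
Strong law of large numbers; Subordinator

\vspace{2mm}
\noindent AMS Mathematics Subject Classification: Primary 60C05; 60F15.
Secondary 60G55; 92D15
\end{abstract}

\subsection{Introduction and main result}\label{intro}

An exchangeable coalescent $R=(R_t)_{t\ge0}$ is a Markov process on the
partitions of $\nz:=\{1,2,\ldots\}$ which starts from singletons and evolves
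by merging blocks. Pitman \cite{pitman} and Sagitov \cite{sagitov} treated
the case of one merger at a time ($\Lambda$-coalescents). The general case
is due to M\"ohle and Sagitov \cite{ms} and Schweinsberg \cite{schweinsberg}.
The law of $R$ is specified by a finite measure $\Xi$ on
$\Delta:=\{x=(x_1,x_2,\ldots):x_1\ge x_2\ge\cdots\ge0,\ |x|\le1\}$, where
$|x|:=\sum_i x_i$. Put $(x,x):=\sum_i x_i^2$ and
$\nu(dx):=\Xi(dx)/(x,x)$ on $\Delta\setminus\{0\}$. We assume throughout that
\begin{equation}\label{cond}
   \Xi(\{0\})\ =\ 0\quad\mbox{and}\quad\int|x|\,\nu(dx)\ <\ \infty.
\end{equation}
These are the coalescents without proper frequencies, also called
coalescents with dust \cite[Prop.~30]{schweinsberg}.

The transition rates are as follows. Given $x\in\Delta$ and a partition
$\pi$ of $[n]:=\{1,\ldots,n\}$, treat the blocks of $\pi$ independently,
painting each with colour $c\in\nz$ with probability $x_c$ and leaving it
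unpainted with probability $1-|x|$. Then merge painted blocks of equal
colour. Let $p_x(\pi,\pi')$ be the probability that the result is $\pi'$.
The restriction $(\varrho_nR_t)_{t\ge0}$ of $R$ to $[n]$ is the Markov chain
which jumps from $\pi$ to $\pi'\ne\pi$ at rate
\begin{equation}\label{rates}
   \int p_x(\pi,\pi')\,\nu(dx).
\end{equation}
Writing out $p_x(\pi,\pi')$ gives \cite[Eq.~(11)]{schweinsberg}.

We regard this chain as the family tree of $n$ individuals. Given the tree,
mutations fall on its branches as a Poisson process of rate $r>0$, and each
creates a new allele. Thus two individuals have the same type if and only if
their ancestral lines merge before either is hit by a mutation. Let $K_n$ be
the number of types in $[n]$.

The study of $K_n$ began with Ewens' sampling formula \cite{ewens}, which
corresponds to the Kingman coalescent. For other coalescents outside the
class (\ref{cond}) see \cite{bg,bbl}. Under (\ref{cond}) the basic result is
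the following limit theorem of Freund and M\"ohle \cite[Theorem 1.2]{fm}.
(Their paper also contains a distributional recursion for $K_n$, which is
independent of the limit theorem and is not discussed here.)

\begin{theorem}\label{main}
Assume (\ref{cond}). Then $K_n/n$ converges weakly as $n\to\infty$ to
$$
   K\ :=\ r\int_0^\infty e^{-rt}e^{-X_t}\,dt,
$$
where $X=(X_t)_{t\ge0}$ is a subordinator, with values in $[0,\infty]$, whose
Laplace exponent is
$$
   \Phi(\eta)\ =\ \int\big(1-(1-|x|)^\eta\big)\,\nu(dx),\qquad\eta>0.
$$
Moreover,
\begin{equation}\label{moments}
   \E(K^j)\ =\ \frac{r^jj!}{(r+\Phi(1))(2r+\Phi(2))\cdots(jr+\Phi(j))},
   \qquad j\in\nz.
\end{equation}
In the construction of Section \ref{poisson}, the convergence holds almost
surely and in $L^p$ for all $1\le p<\infty$.
\end{theorem}

The last sentence is not part of the statement in \cite{fm}. Freund
\cite{freund} proved $L^p$ convergence under (\ref{cond}), and almost sure
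convergence when $\nu$ is finite.

The earlier proofs split the tree into external and internal branches. In
\cite{fm} the external branches are handled by the method of moments. The
internal branches are discarded by showing that the expected number of
collisions is $o(n)$, which takes a recursion, an argument by contradiction
and an appendix of rate estimates. M\"ohle \cite{moehle} applies the same
scheme to branch lengths. In \cite{freund} the external branches are handled
by Kingman's correspondence and strong laws for weighted or exchangeable
variables, and one still needs the internal branches to be negligible.

Our proof never follows an ancestral line beyond its first event. It rests on
the pathwise bounds
\begin{equation}\label{sandwich}
   A_n\ \le\ K_n\ \le\ A_n+D_n.
\end{equation}
Here $A_n$ counts the individuals whose first event is a mutation, and $D_n$
counts the distinct first events of the others. After conditioning, $A_n$ is
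a sum of i.i.d.\ indicators and $D_n$ is at most the number of distinct
values in an i.i.d.\ sample from a discrete law. The strong law of large
numbers deals with both.

The ingredients have a history. The Poisson construction is Schweinsberg's
\cite{schweinsberg}, in the form used in \cite[Section 2]{fm17}. Grouping
individuals by the first Poisson event in which they take part, and viewing
the groups as an occupancy scheme, is the idea of Gnedin, Iksanov and M\"ohle
\cite{gim08} and Gnedin, Iksanov and Marynych \cite{gim11}. They used it to
study collisions and absorption times of $\Lambda$-coalescents. For
$\Lambda$-coalescents, grouping by the first event of either kind gives the
regenerative partition \cite{gp} of the subordinator $rt+X_t$. Parallels
between allelic and regenerative partitions are discussed in \cite{dgp}.
Formula (\ref{moments}) is an instance of a result of Carmona, Petit and Yor
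\cite{cpy}, and we include the usual short calculation. What is added here is
the observation that (\ref{sandwich}) makes any analysis of the rest of the
tree unnecessary.

The complete proof is contained in Sections \ref{poisson} and \ref{types}.
Section \ref{branches} recovers the companion results of \cite{fm} on
branches and collisions, and Section \ref{examples} gives two examples.

\subsection{The Poisson construction}\label{poisson}

We use two textbook facts about a Poisson process $\PP$ with $\sigma$-finite
intensity $\mu$; see \cite[Chapters 3 and 5]{kingman}. If its points $z$
receive independent marks with laws $q(z,\cdot)$, then the marked points form
a Poisson process with intensity $\mu(dz)q(z,dm)$. And for measurable $f$
with values in $[0,1]$,
\begin{equation}\label{expformula}
   \E\Big(\prod_{z\in\PP}f(z)\Big)\ =\ \exp\Big(-\int(1-f)\,d\mu\Big).
\end{equation}

Let $\PP$ be a Poisson process on $(0,\infty)\times(\Delta\setminus\{0\})$
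with intensity $dt\,\nu(dx)$. Almost surely its points are countably many and
have distinct times. Given $\PP$, equip each individual $i\in\nz$ with the
following data, all chosen independently:
\begin{itemize}
\item for each $(t,x)\in\PP$ a variable $\xi_i(t)$, equal to $c\in\nz$ with
   probability $x_c$ and to $0$ with probability $1-|x|$. If $\xi_i(t)=c\ne0$,
   we say that $i$ is \emph{painted} with colour $c$ at time $t$;
\item a Poisson process $Q_i$ of rate $r$ on $(0,\infty)$.
\end{itemize}
The tree and its mutations are now defined by a single rule: \emph{a block
uses the data of its smallest element.} That is, for $(t,x)\in\PP$ each block
present just before time $t$ is painted as its smallest element is, and
painted blocks of equal colour merge. A block with smallest element $i$
mutates at those times of $Q_i$ which fall in its lifetime.

This is the model of Section \ref{intro}. Indeed, by the marking theorem the
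times at which some $i\in[n]$ is painted form a Poisson process of rate
$\Phi(n)\le n\Phi(1)$, which is finite by (\ref{cond}). So for the sample
$[n]$ these times can be processed one after another. Given $x$, distinct
blocks are painted independently, so we obtain a Markov chain with rates
(\ref{rates}). The chains are consistent in $n$, because a block which meets
$[n]$ has its smallest element in $[n]$. Finally, the $Q_i$ are independent of
the tree and different branches use disjoint pieces of them. Hence, given the
tree, the mutations form a Poisson process of rate $r$.

For $t\ge0$ define
$$
   S_t\ :=\ \prod_{(s,x)\in\PP,\ s\le t}(1-|x|),\qquad X_t\ :=\ -\log S_t.
$$
By (\ref{expformula}), for $0\le a\le b$ and $\eta>0$,
\begin{equation}\label{laplace}
   \E\Big(\prod_{(s,x)\in\PP,\ a<s\le b}(1-|x|)^\eta\Big)
   \ =\ e^{-(b-a)\Phi(\eta)},
\end{equation}
and such products over disjoint time intervals are independent. Thus $X$, the
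sum of the Poisson jumps $-\log(1-|x|)$, is a drift-free subordinator with
Laplace exponent $\Phi$. It jumps to $\infty$ at the first point with $|x|=1$,
if there is one.

\subsection{The number of types}\label{types}

We need one classical fact about occupancy (see \cite{karlin}).

\begin{lemma}\label{range}
If $Z_1,Z_2,\ldots$ are i.i.d.\ with values in a countable set $H$, then
$\#\{Z_1,\ldots,Z_n\}/n\to0$ almost surely.
\end{lemma}
\begin{proof}
For finite $F\subseteq H$ we have
$\#\{Z_1,\ldots,Z_n\}\le\#F+\sum_{i=1}^n1_{\{Z_i\notin F\}}$. By the strong
law, $\limsup_n\#\{Z_1,\ldots,Z_n\}/n\le P(Z_1\notin F)$ almost surely. Let
$F$ increase to $H$ along a sequence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $L_i$ be the first time at which $i$ is painted ($\infty$ if there is
none), and let $\tau_i:=\min Q_i$. The variable $\tau_i$ is exponential with
parameter $r$ and independent of $(\PP,L_i)$, so $\tau_i\ne L_i$ almost
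surely. Give individual $i$ the label
$$
   Z_i\ :=\ \begin{cases}
      0&\mbox{if }\tau_i<L_i,\\
      (L_i,\xi_i(L_i))&\mbox{if }\tau_i>L_i.
   \end{cases}
$$
Let $A_n$ be the number of zeros and $D_n$ the number of distinct nonzero
labels among $Z_1,\ldots,Z_n$.

Before time $L_i$ the set $\{i\}$ is a block, and so it uses the data of $i$.
If $Z_i=0$, this block mutates before it merges, so nobody shares the type
of $i$. If $Z_i=Z_j=(t,c)$ with $i\ne j$, then the blocks $\{i\}$ and $\{j\}$
reach time $t$ unmutated, receive the same colour $c$ and merge. So $i$ and
$j$ have the same type. These two observations prove (\ref{sandwich}).

Now condition on $\PP$. The label $Z_i$ depends only on the data of $i$, so
the labels are i.i.d. They take values in the set
$\{0\}\cup\{(t,c):(t,x)\in\PP,\ c\in\nz\}$, which is now fixed and countable.
Since $P(L_i>t\mid\PP)=S_t$,
$$
   P(Z_i=0\mid\PP)\ =\ \int_0^\infty re^{-rt}S_t\,dt\ =\ K.
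$$
The strong law gives $A_n/n\to K$ and Lemma \ref{range} gives $D_n/n\to0$,
with conditional probability one and hence almost surely. By
(\ref{sandwich}), $K_n/n\to K$ almost surely. Weak convergence follows, and so
does $L^p$ convergence, as $0\le K_n/n\le1$.

It remains to compute the moments. For $t_1>\cdots>t_j>t_{j+1}:=0$ put
$u_k:=t_k-t_{k+1}$, so that $t_1+\cdots+t_j=\sum_kku_k$. A point of $\PP$ with
time in $(t_{k+1},t_k]$ contributes the factor $(1-|x|)^k$ to
$S_{t_1}\cdots S_{t_j}$. Therefore (\ref{laplace}) gives
$\E(S_{t_1}\cdots S_{t_j})=\prod_ke^{-u_k\Phi(k)}$. By symmetry and Fubini's
theorem,
\begin{align*}
   \E(K^j)\ &=\ r^jj!\int_{t_1>\cdots>t_j>0}e^{-r(t_1+\cdots+t_j)}\,
      \E(S_{t_1}\cdots S_{t_j})\,dt_1\cdots dt_j\\
   &=\ r^jj!\prod_{k=1}^j\int_0^\infty e^{-(kr+\Phi(k))u_k}\,du_k,
\end{align*}
which is (\ref{moments}).
\end{proof}

\subsection{Collisions and mutated branches}\label{branches}

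The estimate on collisions, which is the main input in \cite{fm}, was not
needed above. It too follows from Lemma \ref{range}. Let $\Xi\ne0$, so that
all $L_i$ are almost surely finite. For the tree of $[n]$, $n\ge2$, let $C_n$
be the number of collisions, with simultaneous ones counted separately. Let
$M_n$ be the number of mutated external branches, $N_n$ the number of all
mutated branches, and $K_{n,1}$ the number of types occurring exactly once.

\begin{corollary}
Assume (\ref{cond}). Almost surely and in $L^p$, $1\le p<\infty$, we have
$C_n/n\to0$, and each of $M_n/n$, $N_n/n$ and $K_{n,1}/n$ converges to $K$.
\end{corollary}
\begin{proof}
Divide $[n]$ into groups according to the value of $(L_i,\xi_i(L_i))$, and let
$G_n$ be the number of groups. Lemma \ref{range}, applied given $\PP$, shows
that $G_n/n\to0$ almost surely. The members of a group are singletons before
their common time $L_i$ and lie in one block from then on. Hence every block
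created by a collision is a union of groups. These $C_n$ blocks are distinct,
and any two are nested or disjoint. Such a family of nonempty subsets of a set
with $G_n$ elements has fewer than $2G_n$ members, so $C_n<2G_n$. The
remaining claims follow from
$$
   A_n\le M_n\le K_{n,1}\le K_n\quad\mbox{and}\quad M_n\le N_n\le M_n+C_n.
$$
All the ratios are bounded by $2$, which gives convergence in $L^p$.
\end{proof}

\begin{remark}
The number of $i\in[n]$ for which $\{i\}$ is a block of $R_t$ lies between
$\#\{i\in[n]:L_i>t\}$ and this number plus $G_n$. By the strong law, applied
given $\PP$, the frequency of singletons of $R_t$ is therefore almost surely
$S_t$. So $X$ is the same subordinator as in \cite{fm}.
\end{remark}

\subsection{Examples}\label{examples}

{\bf Example 1.} (Simple measures) Let $\nu$ have total mass
$m_0\in(0,\infty)$. Then $\PP$ has a first point $(T,Y)$, where $T$ is
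exponential with parameter $m_0$ and $Y$ is independent of $T$ with law
$\nu/m_0$. Splitting the integral defining $K$ at $T$ gives
$$
   K\ =\ 1-e^{-rT}+e^{-rT}(1-|Y|)K',
$$
where $K'$ is a copy of $K$ independent of $(T,Y)$. This is the fixed-point
equation of \cite{fm}. If $|Y|=1$ almost surely, then $K=1-e^{-rT}$ has the
beta$(1,m_0/r)$ distribution.

\vspace{2mm}
\noindent{\bf Example 2.} (Beta-coalescents) Let $\Xi$ be the law of
$(U,0,0,\ldots)$, where $U$ is beta$(a,b)$ distributed with $a>1$ and $b>0$.
Then $\Phi(1)=\E(1/U)=(a+b-1)/(a-1)$, so (\ref{cond}) holds and $K_n/n$
converges almost surely to a limit with mean $r(a-1)/(r(a-1)+a+b-1)$. This
includes the range $1<a\le2$, in which $\nu$ is infinite and the almost sure
result of \cite{freund} for $K_n$ does not apply.

\end{document}
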